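\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\bn}{\widehat{b_\lambda^n}}

\begin{document}

\title[Powers of a Blaschke factor]{A short proof of the asymptotic formulas for the Fourier coefficients of powers of a Blaschke factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b_\lambda(z)=(z-\lambda)/(1-\lambda z)$, $0<\lambda<1$. Borichev, Fouchet and Zarouf found the asymptotics of the $k$th Fourier coefficient of $b_\lambda^n$, as $n\to\infty$, in eight regions that cover all $k\ge0$. We give a short self-contained proof of their formulas in which every contour is a circle centred at the origin. On the circle through the saddle point, one identity and one trigonometric inequality yield the exponential and the oscillatory formulas together. The argument covers $k/n\to0$ and $k/n\to\infty$, and it reaches the Airy scale at both transition points, where a rescaling completes the proof. Neither paths of steepest descent nor the Chester--Friedman--Ursell transformation are needed.
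\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
Fix $\lambda\in(0,1)$ and write
\[
b_\lambda(z)=\frac{z-\lambda}{1-\lambda z},\qquad b_\lambda^n(z)=\sum_{k\ge0}\bn(k)z^k .
\]
A Blaschke factor with any other nonzero parameter reduces to this case by rotation. We put
\[
a=\frac kn,\quad \alpha_0=\frac{1-\lambda}{1+\lambda},\quad
\Delta=(a-\alpha_0)(\alpha_0^{-1}-a),\quad
C=\frac{1+\lambda^2}{1-\lambda^2},\quad S=\frac{2\lambda}{1-\lambda^2},
\]
so that $C-S=\alpha_0$ and $C+S=\alpha_0^{-1}$. Unless stated otherwise, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\lambda$.

The Airy function $\Ai(x)=\frac1\pi\int_0^\infty\cos(u^3/3+xu)\,du$ is continuous on $\mathbb R$ and positive on $[0,\infty)$. As $x\to+\infty$,
\begin{equation}\label{airy}
\Ai(x)\sim\frac{\exp(-\frac23x^{3/2})}{2\sqrt\pi\,x^{1/4}},\qquad
\Ai(-x)=\frac{\cos(\frac23x^{3/2}-\frac\pi4)+o(1)}{\sqrt\pi\,x^{1/4}};
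\end{equation}
see \cite[\S\S9.5, 9.7, 9.9]{DLMF}. We measure errors against its envelope $E$, defined by $E(x)=\Ai(x)$ for $x\ge0$ and $E(x)=(1+|x|)^{-1/4}$ for $x<0$. Note that $|\Ai|\lesssim E$.

\subsection{Motivations}
Estimates of $\bn(k)$ enter Kahane's work on absolutely convergent Fourier series \cite{Kah}, constructions of strongly annular functions \cite{BCP,BFZ1}, explicit counterexamples to Sch\"affer's conjecture \cite{SzZa2} and, recently, the study of crystalline measures \cite{SzZa4}. Such applications involve sums or suprema over all $k$. It is therefore useful to have a single elementary argument for the whole range.

\subsection{Known results}
Szehr and Zarouf \cite{SzZa1} bounded $\bn(k)$ for all $k$ and obtained an Airy-type formula for $a$ tending to $\alpha_0^{-1}$ from below. The complete description is due to Borichev, Fouchet and Zarouf \cite[Theorems 1 and 2, Proposition 3]{BFZ1}. The coefficients are exponentially small for $a$ outside $[\alpha_0,\alpha_0^{-1}]$, they oscillate for $a$ inside, and the Airy function governs the two transitions.

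The proof in \cite{BFZ1} has four parts:
\begin{enumerate}
\item an induction for fixed $k$;
\item steepest descent, in four cases, away from $[\alpha_0,\alpha_0^{-1}]$;
\item the cubic change of variable of Chester, Friedman and Ursell \cite{CFU} near the endpoints of this interval;
\item a stationary phase theorem with parameters in its interior.
\end{enumerate}
The coefficients can also be expressed through Jacobi or Meixner polynomials. These have been analysed by Laplace-type methods \cite{SzZa3} and by the Riemann--Hilbert method \cite{WaWo}.

\subsection{Goals of the paper}
We reprove the three statements of \cite{BFZ1} just cited. From outside we use only basic complex analysis, the Gauss and Fresnel integrals, and the facts about $\Ai$ listed above. We do not revisit the applications to annular functions.

The simplification comes from the identity \eqref{key} and the inequality \eqref{lower}. They control the integrand on the entire path of integration, with absolute constants, wherever the saddle point lies. One integration by parts then settles five of the eight regions at once. It leaves only bounded $k$ and two windows of width $O(n^{1/3})$. In these windows the rescaled phase converges to a cubic polynomial, so no change of variable is needed to make it cubic.

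The general devices are known. Integration over the circle through the saddle point is classical, see Hayman \cite{Hay}. An arc of this circle and the identity \eqref{modulus} are used in \cite{BFZ1} for $a\to0$. Rescaling combined with van der Corput bounds for the tails is the method of the local limit theorems of Randles and Saloff-Coste \cite{RaSC}; see also \cite{BFZ2} for finite Blaschke products. Bounding the variation of a rational function by counting its intervals of monotonicity is an idea found in LeVeque and Trefethen \cite{LeTr}.

\subsection{Outline of the paper}
Section \ref{statements} contains the formulas and matches them with the regions of \cite{BFZ1}. Section \ref{proofs} contains the proofs, the main one being in Subsection \ref{main}.

\section{Asymptotic formulas for $\bn(k)$}\label{statements}

For $a>0$ the relevant saddle point is
\[
z_+=X+\sqrt{X^2-1},\qquad X=\frac{aC-1}{aS}=\frac{a(1+\lambda^2)-(1-\lambda^2)}{2\lambda a},
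\]
where the root means $i\sqrt{1-X^2}$ if $|X|<1$. As $a$ increases, $X$ increases from $-\infty$ to $(\lambda+\lambda^{-1})/2$, passing through $-1$ at $a=\alpha_0$ and through $1$ at $a=\alpha_0^{-1}$. So $z_+$ runs along $[-1,0)$, then along the upper unit semicircle, then along $[1,1/\lambda)$. We write $z_+=e^{i\varphi_+}$ with $\Re\varphi_+\in[0,\pi]$. On the curve traced by $z_+$, let
\[
\Phi(z)=\log\bigl(z^{-a}b_\lambda(z)\bigr)
\]
be the continuous branch with $\Phi(1)=0$. Then $\Phi(-1)=i\pi(1-a)$. Put $h(\varphi)=-i\Phi(e^{i\varphi})$.

To treat both transition points together, we set
\[
\begin{array}{lllll}
a_0=\alpha_0,&\varphi_0=\pi,&z_0=-1,&\kappa=\lambda(1-\lambda)/(1+\lambda)^3&\quad\text{if }a\le1,\\[3pt]
a_0=\alpha_0^{-1},&\varphi_0=0,&z_0=1,&\kappa=\lambda(1+\lambda)/(1-\lambda)^3&\quad\text{if }a>1.
\end{array}
\]
In both cases $\kappa=a_0^2S/2$. The signed distance
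\[
\rho=z_0(a-a_0)
\]
is positive outside $[\alpha_0,\alpha_0^{-1}]$ and negative inside. Finally, $\gamma^2$ is the real number that has the sign of $\rho$ and satisfies
\[
\tfrac23|\gamma|^3=|\Phi(z_+)-\Phi(z_0)|.
\]
In \cite{BFZ1} it is denoted by $\gamma^2_{\alpha_0}$ or $\gamma^2_{\alpha_0^{-1}}$.

Limits are taken along arbitrary sequences of pairs $(n,k)$ with $n\to\infty$. The regions named in the statements are listed in Subsection \ref{summary}.

\begin{thm}\label{T1}
{\rm(1)} For fixed $k$ (Region I),
\[
\bn(k)\sim\frac{(-\lambda)^{n-k}\bigl(n(1-\lambda^2)\bigr)^k}{k!}.
\]

{\rm(2)} If $k\to\infty$ and $n^{2/3}\rho\to+\infty$ (Regions II, III, VII, VIII), then
\[
\bn(k)\sim\frac{1}{\sqrt{2\pi k}\,|\Delta|^{1/4}}\,\frac{b_\lambda^n(z_+)}{z_+^k}
=\frac{z_0^{n-k}}{\sqrt{2\pi k}\,|\Delta|^{1/4}}\exp\Bigl(-\frac23n|\gamma|^3\Bigr).
\]
Here $\frac32\bigl(\Phi(z_+)-\Phi(z_0)\bigr)=-|\gamma|^3$, which is equivalent to $-\kappa^{-1/2}\rho^{3/2}$ as $\rho\to0^+$.
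\end{thm}

\begin{thm}\label{T2}
{\rm(1)} If $n^{2/3}\rho\to-\infty$ (Region V), then
\[
\bn(k)=\sqrt{\frac2{\pi k}}\;\frac{\cos\bigl(nh(\varphi_+)-\pi/4\bigr)+o(1)}{\Delta^{1/4}}.
\]

{\rm(2)} If $\rho\to0$ (Regions IV, VI), then $\gamma^2=\kappa^{-1/3}\rho\,(1+o(1))$ and, with $x=n^{2/3}\gamma^2$,
\[
\bn(k)=\frac{z_0^{n-k}\sqrt2}{n^{1/3}\kappa^{1/12}}\;
\frac{\Ai(x)+o(E(x))}{\sqrt a\,|a-a_0^{-1}|^{1/4}}.
\]
\end{thm}

The next statement is proved in \cite{BFZ1} for $a$ in small fixed neighbourhoods of $\alpha_0^{\pm1}$. Our argument needs no restriction on $a$.

\begin{prop}\label{P3}
If $k\to\infty$, then, with $x=n^{2/3}\gamma^2$,
\[
\bn(k)=z_0^{n-k}\frac{A}{n^{1/3}}\bigl(\Ai(x)+o(E(x))\bigr),\qquad
A=\sqrt{\frac{2|\gamma|}{a}}\,\frac1{|\Delta|^{1/4}}.
\]
At $\rho=0$, $A$ is given its limiting value $\kappa^{-1/3}$.
\end{prop}

\begin{rem}
In \cite{BFZ1} the last three formulas are written with the sign $\sim$ and no error term. Our formulas show that the ratio of the two sides tends to $1$ whenever the cosine, respectively $\Ai(x)/E(x)$, stays away from $0$. This includes all $x\ge0$. Near the zeros the sign $\sim$ has to be read additively, as above. (The restatement in \cite[Appendix 2]{SzZa4} also carries error terms.)

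To see this, take $k=n\equiv3\pmod 4$. Then $\cos\varphi_+=\lambda$ and $h(\varphi_+)=\pi-2\varphi_+$. The cosine in Theorem \ref{T2}(1) equals $0$ for $\lambda=\cos\frac{3\pi}8$ and $\pm1$ for $\lambda=\cos\frac\pi8$. So for large $n$ the coefficient $\bn(n)$ is nonzero at the second value of $\lambda$. It is a polynomial in $\lambda$ with integer coefficients, and both values are roots of the irreducible polynomial $8\lambda^4-8\lambda^2+1$. Hence it is also nonzero at the first value, where the main term vanishes.
\end{rem}

\subsection{Summary of the regions}\label{summary}
Fix $\alpha\in(0,\alpha_0)$ and a sequence $\omega=o(n)$ with $\omega/n^{1/3}\to\infty$. The regions of \cite{BFZ1} are as follows.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Region&Range of $k$&In \cite{BFZ1}&Here\\ \hline
I&$k$ fixed&Theorem 1(1)&Theorem \ref{T1}(1)\\
II&$k\to\infty$, $k\le\alpha n$&Theorem 1(2)&Theorem \ref{T1}(2)\\
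III&$[\alpha n,\ \alpha_0n-\omega]$&Theorem 1(3)&Theorem \ref{T1}(2)\\
IV&$[\alpha_0n-\omega,\ \alpha_0n+\omega]$&Theorem 2(1)&Theorem \ref{T2}(2)\\
V&$[\alpha_0n+\omega,\ \alpha_0^{-1}n-\omega]$&Theorem 2(2)&Theorem \ref{T2}(1)\\
VI&$[\alpha_0^{-1}n-\omega,\ \alpha_0^{-1}n+\omega]$&Theorem 2(3)&Theorem \ref{T2}(2)\\
VII&$[\alpha_0^{-1}n+\omega,\ \alpha^{-1}n]$&Theorem 1(4)&Theorem \ref{T1}(2)\\
VIII&$[\alpha^{-1}n,\ \infty)$&Theorem 1(2)&Theorem \ref{T1}(2)\\ \hline
\end{tabular}
\end{center}

\noindent Since the sequences $(n,k)$ are arbitrary, the formulas are uniform in $k$ on each of Regions III--VIII. They are also uniform on $[k_n,\alpha n]$ for any $k_n\to\infty$.

\section{Proofs of the asymptotic formulas}\label{proofs}

Put
\[
F(\varphi)=b_\lambda^n(e^{i\varphi})e^{-ik\varphi},\qquad P(\varphi)=\frac1{C-S\cos\varphi}.
\]
Since $zb_\lambda'(z)/b_\lambda(z)=(1-\lambda^2)/\bigl(1+\lambda^2-\lambda(z+z^{-1})\bigr)$ and $\cos\varphi_+=X$, we have
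\begin{equation}\label{logder}
F'/F=in(P-a),\qquad P(\varphi_+)=a,\qquad P(\varphi_0)=a_0,\qquad F(\varphi_0)=z_0^{n-k}.
\end{equation}
Cauchy's formula, and the symmetry $F(-\varphi)=\overline{F(\varphi)}$ for real $\varphi$, give
\begin{equation}\label{cauchy}
\bn(k)=\frac1{2\pi}\int_{-\pi}^{\pi}F(\xi+t)\,dt=\frac1\pi\Re\int_0^\pi F(\varphi)\,d\varphi
\end{equation}
for every $\xi\in\mathbb C$ with $|e^{i\xi}|<1/\lambda$. Also $\sin\varphi_+=-i\sqrt{X^2-1}$ and $a^2S^2-(aC-1)^2=\Delta$, so
\begin{equation}\label{D}
D:=aS\sin\varphi_+=\begin{cases}-i|\Delta|^{1/2},&\rho>0,\\ |\Delta|^{1/2},&\rho<0,\end{cases}
\qquad |\Delta|=|\rho|\,|a-a_0^{-1}|\asymp|\rho|(1+a).
\end{equation}

The first lemma describes the critical value.

\begin{lem}\label{Lgamma}
The difference $\Phi(z_+)-\Phi(z_0)$ equals $-\frac23|\gamma|^3$ if $\rho>0$ and $\frac23i|\gamma|^3$ if $\rho<0$. Moreover, $\gamma^2\sim\kappa^{-1/3}\rho$ as $\rho\to0$, and $|\gamma|^2\gtrsim\min(1,|\rho|)$ for all $a>0$.
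\end{lem}

\begin{proof}
Fix one of the two values of $a_0$, and regard $v=z_0(\varphi_+-\varphi_0)$ as a function of $\rho$. From the position of $z_+$ we see that $v=-i|v|$ for $\rho>0$ and $v=|v|$ for $\rho<0$. The difference in question is $i\int_{\varphi_0}^{\varphi_+}(P-a)\,d\varphi$. It vanishes at $\rho=0$, and its derivative in $\rho$ is $-iv$ because $P(\varphi_+)=a$. So it equals $-i\int_0^\rho v$. This proves the first assertion, and shows that $|\gamma|$ increases with $|\rho|$ on each side of $0$. By \eqref{D}, as $\rho\to0$,
\[
|v|\sim|\sin\varphi_+|\sim\frac{(2S|\rho|)^{1/2}}{a_0S}=\Bigl(\frac{|\rho|}{\kappa}\Bigr)^{1/2}.
\]
Integration gives $|\gamma|^3\sim\kappa^{-1/2}|\rho|^{3/2}$. The lower bound follows by monotonicity.
\end{proof}

The second lemma takes the place of dominated convergence. In it $\xi$, $\delta$, $J$ and $G$ depend on $(n,k)$, while $q$ and $K$ do not.

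\begin{lem}\label{Llimit}
Let $|e^{i\xi}|<1/\lambda$, $F(\xi)\ne0$ and $\delta>0$. Let $J\subset[-\pi/\delta,\pi/\delta]$ be a closed interval, and put $G(u)=F(\xi+\delta u)/F(\xi)$. Let $q$ be a polynomial with $q(0)=0$ for which the improper integral $\int_{\mathbb R}e^q$ converges. Suppose that
\begin{enumerate}
\item[(a)] the endpoints of $J$ tend to $-\infty$ and $+\infty$, and $|G|\le1$ on $J$;
\item[(b)] $G'/G\to q'$ locally uniformly on $\mathbb R$;
\item[(c)] for some $K>0$, $|G(u)/G'(u)|\le K/|u|+o(1)$ uniformly for $u\in J$, $|u|\ge K$.
\end{enumerate}
Then $\int_JG\to\int_{\mathbb R}e^q$.
\end{lem}

\begin{proof}
Fix $T\ge K$. Since $G(0)=1$, (b) gives $G\to e^q$ uniformly on $[-T,T]$.

Let $L$ be either component of $J\cap\{|u|\ge T\}$, let $R=G/G'$, and let $\eta=\max_L|R|$. By \eqref{logder}, $R$ is a quotient of trigonometric polynomials of degree at most $1$ in $\delta u$. Thus $\Re R$ and $\Im R$ are quotients of real trigonometric polynomials of degree at most $2$. The derivative of each either vanishes identically or has at most $8$ zeros per period. So each has at most $9$ intervals of monotonicity in $L$, whence $\int_L|R'|\le36\eta$. Integrating by parts and using (a) and (c), we get
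\[
\Bigl|\int_LG\Bigr|=\Bigl|\int_LRG'\Bigr|\le2\eta+\int_L|R'|\le\frac{38K}T+o(1).
\]
Let $n\to\infty$ and then $T\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}(1)}
Locally uniformly in $z\in\mathbb C$,
\[
(-\lambda)^{-n}b_\lambda^n(z/n)=\Bigl(\frac{1-z/(\lambda n)}{1-\lambda z/n}\Bigr)^n\longrightarrow\exp\Bigl(-\frac{1-\lambda^2}{\lambda}z\Bigr).
\]
Hence the coefficients of $z^k$ converge, which is the assertion. \qed

\subsection{Proof of Theorem \ref{T1}(2) and Theorem \ref{T2}(1)}\label{main}
In both statements $k\to\infty$ and $n^{2/3}|\rho|\to\infty$. Put
\[
\sigma(t)=aS\bigl(\cos\varphi_+-\cos(\varphi_++t)\bigr)=D\sin t+(aC-1)(1-\cos t).
\]
Then $1+\sigma(t)=a/P(\varphi_++t)$, so \eqref{logder} becomes
\begin{equation}\label{key}
\frac{F'}{F}(\varphi_++t)=-ik\,\frac{\sigma(t)}{1+\sigma(t)}.
\end{equation}

Let $I=[-\pi,\pi]$ if $\rho>0$, and $I=[-\varphi_+,\pi-\varphi_+]$ if $\rho<0$. For $t\in I$ we have $|\sin(\varphi_++t/2)|\ge\frac12|\sin\varphi_+|$. If $\rho<0$, this follows from the concavity of the sine on $[0,\pi]$, since $\varphi_++t/2$ is the midpoint of $\varphi_+$ and $\varphi_++t$. If $\rho>0$, it follows from $|\sin(s+iy)|^2=\sin^2s+\sinh^2y$, since $\Re\varphi_+\in\{0,\pi\}$. Therefore
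\begin{equation}\label{lower}
|\sigma(t)|=2aS\,\bigl|\sin(t/2)\sin(\varphi_++t/2)\bigr|\ge\frac{|D|\,|t|}{\pi},\qquad t\in I.
\end{equation}

We apply Lemma \ref{Llimit} with $\xi=\varphi_+$, $\delta=(k|D|)^{-1/2}$ and $J=\delta^{-1}I$. First note that
\begin{equation}\label{small}
\frac1{k\delta}\to0,\qquad \varepsilon:=\frac{(1+a)\delta}{|D|}\to0,\qquad\delta\to0.
\end{equation}
Indeed, \eqref{D} gives $|D|\lesssim1+a$, so $(k\delta)^{-2}=|D|/k\lesssim1/k+1/n$ and $\delta\lesssim\varepsilon$. Next, $\varepsilon^2=(1+a)^2/(k|D|^3)$. If $|\rho|\le\alpha_0/2$, then $a\asymp1$ and $\varepsilon^2\asymp1/(n|\rho|^{3/2})$. Otherwise $|D|\asymp1+a$ and $\varepsilon^2\lesssim1/k$. This proves \eqref{small}.

\smallskip
\emph{Condition} (a). If $\rho<0$, then $|G|=1$, and both endpoints of $J$ have modulus at least $\delta^{-1}\sin\varphi_+\ge1/(S\varepsilon)$. If $\rho>0$, the endpoints are $\pm\pi/\delta$, and we use
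\begin{equation}\label{modulus}
|b_\lambda(z)|^2=1-\frac{(1-\lambda^2)(1-|z|^2)}{|1-\lambda z|^2}.
\end{equation}
On the circle $|z|=r$ this is largest at $-r$ when $r<1$, and at $r$ when $1<r<1/\lambda$. For $r=|z_+|$ that point is $z_+$, so $|G|\le1$.

\smallskip
\emph{Condition} (b). By \eqref{small}, locally uniformly in $u$,
\[
k\delta\,\sigma(\delta u)=\frac D{|D|}\,\frac{\sin\delta u}{\delta}+O(\varepsilon u^2)\longrightarrow\frac D{|D|}\,u,
\]
and in particular $\sigma(\delta u)\to0$. By \eqref{key} and \eqref{D}, condition (b) holds with $q(u)=-u^2/2$ if $\rho>0$, and with $q(u)=-iu^2/2$ if $\rho<0$.

\smallskip
\emph{Condition} (c). By \eqref{key}, \eqref{lower} and $k\delta^2|D|=1$,
\[
\Bigl|\frac{G(u)}{G'(u)}\Bigr|=\frac1{k\delta}\Bigl|1+\frac1{\sigma(\delta u)}\Bigr|\le\frac1{k\delta}+\frac\pi{|u|},\qquad u\in J\setminus\{0\}.
\]

\smallskip
Lemma \ref{Llimit}, together with the Gauss and Fresnel integrals, now gives
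\[
\int_IF(\varphi_++t)\,dt\sim\frac{\sqrt{2\pi}\,F(\varphi_+)}{\sqrt k\,|\Delta|^{1/4}}\times
\begin{cases}1,&\rho>0,\\ e^{-i\pi/4},&\rho<0.\end{cases}
\]
For $\rho>0$, the first integral in \eqref{cauchy} yields the equivalence in Theorem \ref{T1}(2), and Lemma \ref{Lgamma} yields the assertions about $\gamma$. For $\rho<0$, the second integral in \eqref{cauchy} yields Theorem \ref{T2}(1), because $F(\varphi_+)=e^{inh(\varphi_+)}$. \qed

\subsection{Proof of Proposition \ref{P3} and Theorem \ref{T2}(2)}
By Lemma \ref{Lgamma} and \eqref{D}, as $\rho\to0$,
\begin{equation}\label{A}
A\sim\frac{\sqrt2\,\kappa^{-1/12}}{\sqrt a\,|a-a_0^{-1}|^{1/4}}
\sim\frac{\sqrt2\,\kappa^{-1/12}}{(2a_0^2S)^{1/4}}=\kappa^{-1/3}.
\end{equation}
So Theorem \ref{T2}(2) follows from Proposition \ref{P3}.

To prove the proposition, it suffices to show that every sequence of pairs with $n,k\to\infty$ has a subsequence along which the formula holds. We may thus assume that $a_0$ is constant and that
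\[
n^{2/3}\kappa^{-1/3}\rho\to y\in[-\infty,+\infty].
\]
By Lemma \ref{Lgamma}, $x=n^{2/3}\gamma^2$ also tends to $y$.

\smallskip
\emph{Case 1: $y=\pm\infty$.} We have $An^{-1/3}|x|^{-1/4}=\sqrt{2/k}\,|\Delta|^{-1/4}$ and $|x|^{3/2}=n|\gamma|^3$. For $\rho<0$, Lemma \ref{Lgamma} also gives
\[
\cos\bigl(nh(\varphi_+)-\tfrac\pi4\bigr)=z_0^{n-k}\cos\bigl(\tfrac23|x|^{3/2}-\tfrac\pi4\bigr).
\]
In view of \eqref{airy}, the required formula is Theorem \ref{T1}(2) if $y=+\infty$, and Theorem \ref{T2}(1) if $y=-\infty$.

\smallskip
\emph{Case 2: $y$ is finite.} We apply Lemma \ref{Llimit} with $\xi=\varphi_0$, $\delta=(\kappa n)^{-1/3}$ and $J=[-\pi/\delta,\pi/\delta]$. Here $|G|=1$, so (a) holds. From $1/P(\varphi_0+t)=1/a_0+z_0S(1-\cos t)$ we get
\[
a-P(\varphi_0+t)=z_0\bigl(\rho+a_0S\,P(\varphi_0+t)(1-\cos t)\bigr).
\]
Hence, by \eqref{logder} and $\kappa=a_0^2S/2$,
\[
\frac{G'(u)}{G(u)}=-iz_0\Bigl(n\delta\rho+\frac{P(\varphi_0+\delta u)}{a_0}\cdot\frac{2(1-\cos\delta u)}{\delta^2}\Bigr).
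\]
The first term in the bracket tends to $y$, and the second tends to $u^2$ locally uniformly. This is (b), with $q(u)=-iz_0(yu+u^3/3)$. Since $P\ge\alpha_0$ on $\mathbb R$, the second term is at least $(2\alpha_0u/\pi)^2$ on all of $J$. As the first term is bounded, (c) follows. Lemma \ref{Llimit} and \eqref{cauchy} give
\[
\bn(k)=z_0^{n-k}(\kappa n)^{-1/3}\bigl(\Ai(y)+o(1)\bigr).
\]
This is the required formula, because $A\to\kappa^{-1/3}$ by \eqref{A}, $x\to y$, and $E$ is bounded away from $0$ on bounded sets. \qed

\subsection{The remainder in the central region}
All the statements of Section \ref{statements} are now proved. In the course of their proof, the authors of \cite{BFZ1} also observe that the error in Region V is $O(n^{-3/2})$ when $a\in[\beta,\beta^{-1}]$, with $\beta\in(\alpha_0,1)$ fixed. For completeness we add the classical argument for this supplement. Constants may now depend on $\beta$.

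We have $h'=P-a$, $h''<0$ on $(0,\pi)$, and $h''(\varphi_+)=-aD$. So the equation $h(\varphi_+)-h(\varphi)=\tau^2/2$ defines an increasing diffeomorphism $\varphi:[\tau_-,\tau_+]\to[0,\pi]$ that depends smoothly on $a$, with $\varphi'(0)=(aD)^{-1/2}$. Write $\varphi'(\tau)=\varphi'(0)+\tau g(\tau)$. By compactness, $|\tau_\pm|\asymp1$, and $g'$, $g''$ are uniformly bounded. Let $Q(\tau)=e^{-in\tau^2/2}$, so that $\tau Q=iQ'/n$. Integrating by parts in $\int\tau gQ$ and in the two tails of the Fresnel integral, we obtain
\[
\frac1{F(\varphi_+)}\int_0^\pi F
=\varphi'(0)\sqrt{\frac{2\pi}n}\,e^{-i\pi/4}
+\frac in\Bigl[\frac{\varphi'Q}{\tau}\Bigr]_{\tau_-}^{\tau_+}
-\frac in\int_{\tau_-}^{\tau_+}g'Q+O(n^{-2}).
\]
The last integral is $O(n^{-1/2})$, by one more integration by parts and the bound $\int_0^\tau Q=O(n^{-1/2})$. After multiplication by $F(\varphi_+)$ the boundary term is purely imaginary, since $F(0)$ and $F(\pi)$ are real. Taking real parts as in \eqref{cauchy} gives the error $O(n^{-3/2})$.

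\end{document}
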